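# Finitary i.i.d. factors of infinite entropy for nonsingular Bernoulli shifts and Anosov diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a nonatomic nonsingular Bernoulli shift on a finite or countable alphabet, with no absolutely continuous invariant probability. We prove that $\mu$ is finitarily isomorphic to its product with any i.i.d. shift. In particular, it has finitary i.i.d. factors of every entropy, including infinite entropy. No Doeblin condition, limiting marginal or recurrence assumption is needed. We also prove that a transitive $C^2$ Anosov diffeomorphism with no absolutely continuous invariant probability has every i.i.d. shift as a finitary factor, with respect to volume. These results strengthen the near-optimal factor theorem of Kosloff and Soo and answer two of their questions. They also show that the entropy upper bounds stated in their paper are false. We locate the gap and prove a corrected bound for Bernoulli shifts.

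## 1. Introduction

A *nonsingular system* is a homeomorphism $T$ of a Polish space together with a probability $\mu$ such that $T_*\mu\sim\mu$. An *a.c.i.p.* is an invariant probability absolutely continuous with respect to $\mu$. A *factor map* onto a system with measure $\nu$ is an a.e. equivariant map $\phi$ with $\phi_*\mu\sim\nu$. A map is *finitary* if its restriction to some conull set is continuous. For maps between sequence spaces over countable alphabets, this says that the coding radius is a.s. finite. A *finitary isomorphism* is an a.e. invertible finitary factor map with finitary inverse. These are the notions of factor and finitary used in [KS3].

A *Bernoulli shift* is a product measure $\mu=\bigotimes_{n\in\mathbb Z}\mu_n$ on $A^{\mathbb Z}$, with $A$ finite or countable and $(Tx)_n=x_{n+1}$. It has *limiting marginal* $p$ if $\mu_n\to p$ in total variation as $|n|\to\infty$. It satisfies the *Doeblin condition* if $\inf_{n,a}\mu_n(a)>0$. An *i.i.d. shift* is $q^{\mathbb Z}$, where $q$ is a probability on a countable set or Lebesgue measure on $[0,1]$.

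### Previous results

Keane and Smorodinsky [KeS] proved that a finite-alphabet i.i.d. shift factors finitarily onto any such shift of smaller entropy. The best nonsingular results known to me are due to Kosloff and Soo.

* Certain shifts with continuous marginals, which share a common conditional law on a fixed set, have all i.i.d. factors [KS1].
* Under the Doeblin condition, a nonsingular Bernoulli shift has a finitary i.i.d. factor of some positive entropy [KS2].
* If there is a limiting marginal $p$, there are finitary i.i.d. factors with entropy approaching $H(p)$ from below [KS3, Theorem 1.6, Corollary 1.7].
* Nonatomic totally dissipative systems have all i.i.d. shifts as *measurable* factors. This covers transitive $C^2$ Anosov diffeomorphisms with no a.c.i.p. [KS3, Theorems 1.1, 1.2].

Two questions are left open in [KS3]. Must there be a finitary i.i.d. factor of entropy exactly $H(p)$? Can a conservative Bernoulli shift have an i.i.d. factor, even a non-finitary one, of entropy greater than $H(p)$?

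### New results

**Theorem A.** *Let $\mu=\bigotimes\mu_n$ be a nonatomic nonsingular Bernoulli shift on a finite or countable alphabet.*

*(a) Suppose $\mu$ has an a.c.i.p. Equivalently, for some probability vector $p$,*
$$\sum_{n\in\mathbb Z}\|\sqrt{\mu_n}-\sqrt p\,\|_2^2<\infty. \tag{1}$$
*Then $p^{\mathbb Z}$ is a factor of $\mu$ under a coordinatewise map, and every i.i.d. factor of $\mu$ has entropy at most $H(p)$.*

*(b) Otherwise, $\mu$ is finitarily isomorphic to $\mu\times q^{\mathbb Z}$ for every i.i.d. shift $q^{\mathbb Z}$. In particular, every i.i.d. shift is a finitary factor of $\mu$.*

The substance is (b); part (a) shows that its hypothesis cannot be dropped. An atomic Bernoulli shift lives on a countable set, so it has no nontrivial i.i.d. factor, and any limiting marginal is a point mass. Hence **whenever a limiting marginal $p$ exists, $p^{\mathbb Z}$ is a finitary factor**. This answers the first question. The second also has a positive answer, even with finitary maps, for every nonatomic conservative Bernoulli shift on a finite alphabet that has a limiting marginal and no a.c.i.p.

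**Theorem B.** *Let $f$ be a transitive $C^2$ Anosov diffeomorphism of a closed connected Riemannian manifold, endowed with normalized volume. If $f$ has no a.c.i.p., then every i.i.d. shift is a finitary factor of $f$.*

These theorems contradict Theorems 1.3 and 1.4 and Proposition 1.9 of [KS3]. The first two of those statements bound the entropy of finitary i.i.d. factors by the SRB entropy and by $H(p)$, and the third is deduced from the second. All three depend on [KS3, Lemma 4.2], whose proof has a gap that we explain in Section 5. Example 2.5 is a short counterexample to the Bernoulli bound. The existence theorems of [KS3] do not use that lemma.

### Method

A system with no a.c.i.p. is compressible, as Hopf showed [H]. We prove a finitary form of this: an equivariant bijection between $\mathbb Z\times\mathbb N$ and the times at which an orbit visits a suitable set. If each visit carries one fair bit, the bijection delivers infinitely many bits to every integer. The remaining work is to produce the bits and to verify that the set carrying them is suitable.

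### Preliminaries

Let $\mathbb N=\{1,2,\dots\}$. Let $\lambda$ be the fair coin measure on $\{\pm1\}^{\mathbb Z\times\mathbb N}$, with the shift acting on the first index. Binary expansion identifies $\lambda$ finitarily with $\mathrm{Leb}^{\mathbb Z}$. For every i.i.d. shift there is a finitary isomorphism
$$\lambda\cong\lambda\times q^{\mathbb Z}. \tag{2}$$
For discrete $q$, cut $[0,1]$ into intervals of lengths $q(b)$, and record the interval and the rescaled position within it. For $q=\mathrm{Leb}$, separate the even and odd rows.

We use two standard facts.

* **Kakutani's theorem** [K]. If $\alpha_n\ll\alpha'_n$ for all $n$, then $\bigotimes\alpha_n\ll\bigotimes\alpha'_n$ if and only if $\sum\|\sqrt{\alpha_n}-\sqrt{\alpha'_n}\|_2^2<\infty$.
* **(E)** A nonsingular probability that is absolutely continuous with respect to an ergodic invariant probability is equivalent to it. Indeed, the set where the density is positive is invariant.

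## 2. Finitary compression

Let $\nu$ be any nonsingular probability on $X=A^{\mathbb Z}$. We work modulo null sets, and write $\mathcal F_n=\sigma(x_k:k\le n)$.

A set is *finitary* if its indicator is. Finitary sets form a $T$-invariant algebra, and each agrees a.e. with an open set. A map is finitary if it is finitary on each piece of a countable partition into finitary sets.

Call a measurable set $D$ **large** if:

* **(L1)** for a.e. $x$, we have $T^nx\in D$ for infinitely many $n>0$;
* **(L2)** there is no nonzero $T$-invariant measure $m\ll\nu$ with $m(D)<\infty$.

For such $D$, put
$$r(x)=\min\{n\ge1:T^nx\in D\},\qquad Rx=T^{r(x)}x\qquad(x\in X).$$
The map $R$ is injective on $D$, and $R_*\nu\ll\nu$. If $D$ is finitary, so are $r$ and $R$.

**Lemma 2.1.** *Let $D$ be large and $D'\subset D$. If there is a measurable injection $D'\to D\setminus D'$ of the form $x\mapsto T^{s(x)}x$ with $s\ge0$, then $D\setminus D'$ is large.*

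*Proof.* Every visit to $D'$ is followed by a visit to $D\setminus D'$, which gives (L1). Every invariant $m\ll\nu$ satisfies $m(D')\le m(D\setminus D')$. Hence $m(D)\le 2m(D\setminus D')$, which gives (L2). ∎

The next lemma is a version of the weakly wandering set construction of Hajian and Kakutani [HK].

**Lemma 2.2.** *Let $D$ be large and finitary, $k\in\mathbb N$ and $\varepsilon>0$. There are a finitary $B\subset D$ with $\nu(D\setminus B)<\varepsilon$ and integers $0=n_1<\dots<n_k$ such that the sets $R^{n_i}B$ are pairwise disjoint.*

*Proof.* Regard $R$ as a map $D\to D$ and fix a Banach limit. For measurable $E\subset D$, define
$$\ell(E)=\operatorname{LIM}_n\nu(R^{-n}E),\qquad m_0(E)=\inf\Big\{\sum_{i=1}^\infty\ell(E_i):E\subset\bigcup_iE_i\Big\},$$
where the $E_i$ are measurable subsets of $D$. Since $\ell$ is finitely additive, Carathéodory's criterion shows that $m_0$ is a countably additive measure. It is finite and absolutely continuous, because $m_0\le\ell$. Pulling back covers gives $m_0(R^{-1}E)\le m_0(E)$. Applying this also to $D\setminus E$ gives equality.

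It follows that the tower measure
$$m(E)=\sum_{t\ge0}m_0\{x\in D:r(x)>t,\ T^tx\in E\}$$
is $T$-invariant, with $m\ll\nu$ and $m(D)=m_0(D)<\infty$. By (L2), $m_0=0$.

Let $\delta=\varepsilon/(2k^2)$. Take a cover of $D$ with $\sum\ell(E_i)<\delta$. A suitable finite subunion $B_0$ has $\ell(B_0)<\delta$ and $\nu(D\setminus B_0)<\varepsilon/2$. Given $n_1,\dots,n_{j-1}$, the sequence
$$n\longmapsto\sum_{i<j}\nu(R^{-(n-n_i)}B_0)$$
has Banach limit less than $k\delta$. Choose $n_j>n_{j-1}$ at which its value is less than $k\delta$. Then
$$\nu(D\setminus B_0)+\sum_{i<j\le k}\nu(R^{-(n_j-n_i)}B_0)<\varepsilon .$$

By absolute continuity, this inequality persists when $B_0$ is replaced by a sufficiently close approximation of the form $D\cap(\text{finite union of cylinders})$. Make this replacement and put
$$B=B_0\setminus\bigcup_{i<j}R^{-(n_j-n_i)}B_0.$$
This set is finitary, and the sets $R^{n_i}B$ are disjoint because $R$ is injective on $D$. ∎

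**Lemma 2.3.** *Let $D$ be large and finitary, let $E\subset X$ be finitary, and let $\varepsilon>0$. There are disjoint finitary sets $E_1,\dots,E_N\subset E$ such that:*

* *$\nu(E\setminus\bigcup_tE_t)<\varepsilon$;*
* *the sets $T^tE_t$ are pairwise disjoint subsets of $D$;*
* *$D\setminus\bigcup_tT^tE_t$ is large.*

*If $D\in\mathcal F_0$, we can also arrange that $E_t\in\mathcal F_t$.*

*Proof.* Choose $k$ with $\nu(r>k)<\varepsilon/2$. Use Lemma 2.2 to obtain $B$ and $n_1<\dots<n_{2k}$, with $\nu(D\setminus B)$ so small that the finitary set
$$\{x\in E:r(x)\le k,\ Rx\in B\}$$
has measure greater than $\nu(E)-\varepsilon$. This set agrees a.e. with an open set. It therefore contains a finite union of cylinders $G$ with $\nu(E\setminus G)<\varepsilon$. Fix $M\ge0$ with $G\in\mathcal F_M$, and define on $G$
$$u(x)=R^{M+n_{r(x)}}(Rx),\qquad u'(x)=R^{M+n_{k+r(x)}}(Rx).$$

The $2k$ sets $R^{M+n_i}B$ are disjoint, so $u$ and $u'$ have disjoint ranges. Both maps are injective: the image point determines $r(x)$, then $Rx$, and then $x$.

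Write $u(x)=T^{\tau(x)}x$ and $E_t=\{x\in G:\tau(x)=t\}$, and take $N$ large. The first two assertions follow. The third follows from Lemma 2.1, applied to $u'\circ u^{-1}$ on $\bigcup_{t\le N}T^tE_t$.

Finally, $\tau$ is the time of the $(M+n_r+1)$-st visit to $D$ after time $0$, so $\tau>M$. If $D\in\mathcal F_0$, this gives $E_t\in\mathcal F_t$. ∎

Given functions $\tau_j:X\to\{0,1,2,\dots\}$ for $j\in\mathbb N$, write
$$\theta_x(n,j)=n+\tau_j(T^nx).$$
This assignment is equivariant: $\theta_{Tx}(n,j)=\theta_x(n+1,j)-1$.

**Proposition 2.4.** *Let $D$ be large and finitary.*

*(a) There are finitary $\tau_j$ such that, for a.e. $x$, the map $\theta_x$ is a bijection from $\mathbb Z\times\mathbb N$ onto $\{s:T^sx\in D\}$. For each $s$, the map $x\mapsto\theta_x^{-1}(s)$ is finitary on $T^{-s}D$.*

*(b) If $D\in\mathcal F_0$, there are finitary $(\mathcal F_t)$-stopping times $\tau_j$ such that $\theta_x$ is a.s. an injection into $\{s:T^sx\in D\}$.*

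*Proof.* Put $D_{j,t}=T^t\{\tau_j=t\}$. We have $\theta_x(s-t,j)=s$ exactly when $T^sx\in D_{j,t}$. So for (a), it suffices to make the sets $D_{j,t}$ a partition of $D$ into finitary sets.

We define the $\tau_j$ in stages. After each stage, only finitely many of them have been partially defined, each with finitely many values and finitary level sets. The resulting sets $D_{j,t}$ are disjoint subsets of $D$, and the unused part $V$ of $D$ is finitary and large. Initially $V=D$. Fix a sequence $(j_k)$ that contains each positive integer infinitely often. Stage $k$ has two steps.

1. Apply Lemma 2.3 to $V$, with $\varepsilon=1/k$ and with $E$ the set where $\tau_{j_k}$ is undefined. Set $\tau_{j_k}=t$ on $E_t$, and remove the sets $T^tE_t$ from $V$.
2. Apply Lemma 2.2 to the new $V$, with two iterates and $\varepsilon=1/k$. This gives a finitary $B\subset V$ with $\nu(V\setminus B)<1/k$. By Lemma 2.1, $V\setminus B$ is large. Choose an index $j$ not used so far, set $\tau_j=0$ on $B$, and remove $B$ from $V$.

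By step 1, every $\tau_j$ ends up defined a.e. It is constant on each piece of a countable partition into finitary sets, so it is finitary. By step 2, the sets $D_{j,t}$ exhaust $D$. This proves (a).

For (b), omit step 2 and use the last assertion of Lemma 2.3. The set $V$ stays in $\mathcal F_0$, since $E_t\in\mathcal F_t$ implies $T^tE_t\in\mathcal F_0$. ∎

A similar exhaustion by clopen sets appears in Danilenko and del Junco [DJ, Lemma 1.4] for ergodic systems of type III. Here the spare copy $u'$ lets us dispense with ergodicity, conservativity and any assumption on the type.

**Example 2.5.** Let $\nu$ be the Bernoulli shift on $\{0,1\}^{\mathbb Z}$ with $\nu_n(0)=\frac12+\frac1{6\sqrt n}$ for $n\ge1$, and $\nu_n(0)=\frac12$ otherwise. It is conservative, ergodic and of type III$_1$ [VW, Corollary 6.3]. So it has no a.c.i.p., and $D=X$ is large. Proposition 2.4(a) gives bijections $\theta_x:\mathbb Z\times\mathbb N\to\mathbb Z$.

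Let $\omega$ be an independent sequence of fair signs. The pair $(x,\omega)$ is a conservative Bernoulli shift on four symbols. It satisfies the Doeblin condition, and its limiting marginal has entropy $\log4$. The array
$$z_{n,j}=\omega_{\theta_x(n,j)}$$
is a finitary equivariant function of $(x,\omega)$. Conditioning on $x$ shows that its law is exactly $\lambda$. Its first three rows form a finitary i.i.d. factor of entropy $\log 8$.

## 3. Proof of Theorem A

Nonsingularity implies that all $\mu_n$ have the same support, which we take to be $A$. By Kakutani's theorem,
$$\sum_n\delta_n^2<\infty,\qquad\text{where }\ \delta_n=\|\sqrt{\mu_{n+1}}-\sqrt{\mu_n}\|_2. \tag{3}$$
In particular, $\|\mu_{n+1}-\mu_n\|_1\le2\delta_n\to0$.

### 3.1. Invariant measures

Characterizations of type II$_1$ Bernoulli actions appear in [BKV, BV]. We need the following variant, which allows infinite measures. Its proof uses the merging argument of Blackwell and Dubins [BD].

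**Lemma 3.1.** *Let $m\ll\mu$ be a $\sigma$-finite, conservative, invariant measure with $0<m(C)<\infty$ for some cylinder $C$. Then $p^{\mathbb Z}\ll\mu$ for some probability vector $p$.*

*Proof.* Restrict $m$ to $\bigcup_nT^nC$. By recurrence, $m$-a.e. point visits $C$ at arbitrarily large negative times. Hence $m$ is $\sigma$-finite on every $\mathcal F_n$.

Let $g=dm/d\mu$ and $g_n=\mathbb E_\mu[g\mid\mathcal F_n]$. Martingale convergence, applied on $\mathcal F_0$-sets of finite $m$-measure, gives
$$g_n\to g,\qquad \mathbb E_\mu\big[|g-g_n|\,\big|\,\mathcal F_n\big]\to0\qquad\text{a.e. as } n\to+\infty.$$
To see the second limit, bound the expression by $\mathbb E_\mu[|g-c|\mid\mathcal F_n]+|c-g_n|$. This tends a.e. to $2|g-c|$, simultaneously for all rational $c$.

Let $Q(x)$ be the conditional law of $x_1$ given $\mathcal F_0$ under $m$. By invariance, $Q(T^nx)$ is the conditional law of $x_{n+1}$ given $\mathcal F_n$. Thus
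$$Q(T^nx)(a)=\mathbb E_\mu[g\,\mathbf 1_{\{x_{n+1}=a\}}\mid\mathcal F_n]/g_n.$$
Since $\mu$ is a product measure, replacing $g$ by $g_n$ in this formula yields $\mu_{n+1}(a)$. Therefore
$$\|Q(T^nx)-\mu_{n+1}\|_1\le\mathbb E_\mu\big[|g-g_n|\,\big|\,\mathcal F_n\big]/g_n\longrightarrow0\qquad m\text{-a.e.} \tag{4}$$

By (3) and (4), $\|Q(T^{n+1}x)-Q(T^nx)\|_1\to0$. Recurrence forces $Q\circ T=Q$ a.e. Now (4) shows that $Q$ is a.e. equal to the constant $p=\lim_{n\to+\infty}\mu_n$. So under $m$, conditionally on any $\mathcal F_n$, the later coordinates are i.i.d. with law $p$.

Since $m(C)>0$, every symbol prescribed by $C$ has positive $p$-mass, and so $p^{\mathbb Z}(C)>0$. By the law of large numbers, $m$-a.e. point visits $C$ with forward frequency $p^{\mathbb Z}(C)$. Fatou's lemma gives $p^{\mathbb Z}(C)\,m(X)\le m(C)$. So $m$ is finite, and it is a multiple of $p^{\mathbb Z}$. ∎

*Proof of Theorem A(a).* By Lemma 3.1, an a.c.i.p. exists if and only if $p^{\mathbb Z}\ll\mu$ for some $p$. By Kakutani's theorem, this is equivalent to (1).

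Assume (1). Replace every symbol outside $\operatorname{supp}p$ by a fixed symbol of $\operatorname{supp}p$. The new marginals are equivalent to $p$, and the Hellinger distances in (1) do not increase. So the image measure is equivalent to $p^{\mathbb Z}$.

If $\phi$ is any factor map from $\mu$ onto $q^{\mathbb Z}$, then $\phi_*p^{\mathbb Z}$ is invariant and absolutely continuous with respect to the ergodic measure $q^{\mathbb Z}$. The two are therefore equal, and $q^{\mathbb Z}$ has entropy at most $H(p)$. ∎

### 3.2. Switches

We obtain bits from von Neumann's comparison of $10$ with $01$ [vN], which was used under the Doeblin condition in [KS2]. Without that condition, markers of bounded length may occur only finitely often, so we use markers of unbounded length.

Colour each symbol of $A$ with $0$ or $1$, and let $p_n$ be the $\mu_n$-probability of colour $1$. We first show that the colouring can be chosen so that
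$$\sum_np_n(1-p_n)=\infty. \tag{5}$$
Put $c_n=1-\sum_a\mu_n(a)^2\ge1-\max_a\mu_n(a)$. Since $\mu$ is nonatomic, $\sum c_n=\infty$. If the colours are chosen independently and fairly, then $p_n(1-p_n)$ is at most $c_n/2$ and has mean $c_n/4$. By the reverse Fatou lemma, some colouring satisfies
$$\limsup_N\frac{\sum_{|n|\le N}p_n(1-p_n)}{\sum_{|n|\le N}c_n}\ge\frac14,$$
which gives (5).

Theorem A is unaffected by reflecting $\mathbb Z$, so assume that the sum in (5) diverges over $n>0$. We have $p_{n+1}-p_n\to0$. After exchanging the colours if necessary, one of the following therefore holds:

* **Case 1.** The sequence $p_n$ has a limit point in $(0,1)$ as $n\to+\infty$.
* **Case 2.** We have $p_n\to0$ as $n\to+\infty$, and $\sum_{n>0}p_n=\infty$.

In both cases, colour $1$ a.s. occurs at infinitely many positive positions.

Let $\Phi$ be a function from the nonnegative integers to themselves, to be chosen below. Call $s\in\mathbb Z$ a **switch** of $x$ if, for some $j\ge0$ and $0\le i\le\Phi(j)$, the colours of $x$ around $s$ read
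$$1\,0^{4i}\,[10]\,0^{4j+2}\,1\qquad\text{or}\qquad1\,0^{4i}\,[01]\,0^{4j+2}\,1,$$
with the bracket at positions $s,s+1$. Let $S(x)$ be the set of switches, and put $D=\{x:0\in S(x)\}$.

The set $D$ is open. Moreover, if $x$ has colour $1$ at some position $\ge2$, then a finite window decides whether $x\in D$. Indeed, the first such position determines the only possible $j$, and then $\Phi(j)$ bounds how far left one must look.

**Lemma 3.2.** *The brackets of distinct switches are disjoint. Interchanging $x_s$ and $x_{s+1}$ at any collection of switches leaves $S(x)$ unchanged.*

*Proof.* Consider the gaps between consecutive positions of colour $1$, the length of a gap being the difference of the two positions. A gap has type I if its length is $1$ or $2$ modulo $4$, and type II otherwise. Call a type I gap followed by a type II gap a *pair*. Distinct pairs share no gap.

A switch corresponds to a pair with lengths $(4i+1,4j+4)$ or $(4i+2,4j+3)$, where $i\le\Phi(j)$. Its bracket lies strictly between the two outer $1$'s, so brackets are disjoint. An interchange moves only the middle $1$, and converts one of these two forms into the other with the same bracket. All gap types are preserved, and all other pairs are untouched. ∎

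**Lemma 3.3.** *The function $\Phi$ can be chosen so that $\mu$-a.e. $x$ has infinitely many positive switches.*

*Proof.* In Case 1, take $\Phi=0$. There are infinitely many disjoint positive intervals on which the colour word $110001$ has probability bounded away from zero. Apply the Borel–Cantelli lemma.

In Case 2, put $\eta(t)=\sup_{n>t}p_n$ and $h(t)=\eta(t)^{-1/2}$, so that $h(t)\to\infty$. Let $\Phi(j)$ be the largest $t\ge0$ with $h(t)\le4j+4$, or $0$ if there is none.

The distance from $t$ to the next $1$ has law
$$w_t(d)=\sigma_t(d)\,p_{t+d},\qquad \sigma_t(d)=\prod_{0<l<d}(1-p_{t+l})\qquad(d\ge1).$$
The probability that this distance is at most $h(t)$ is at most $h(t)\eta(t)$, which tends to $0$.

We claim that the distance is asymptotically uniform modulo $4$. We have
$$|w_t(d+1)-w_t(d)|\le\sigma_t(d)\,|p_{t+d+1}-p_{t+d}|+\eta(t)\,w_t(d).$$
Also $|\sqrt{p_{n+1}}-\sqrt{p_n}|\le\delta_n$, so $|p_{n+1}-p_n|\le2\sqrt{p_n}\,\delta_n+\delta_n^2$. Since $\sigma_t(d)\sqrt{p_{t+d}}\le\sqrt{w_t(d)}$, Cauchy–Schwarz gives
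$$\sum_{d\ge1}|w_t(d+1)-w_t(d)|\le2\Big(\sum_{n>t}\delta_n^2\Big)^{1/2}+\sum_{n>t}\delta_n^2+\eta(t)\longrightarrow0.$$
This proves the claim.

Let $t_1<t_2<\cdots$ be the positive positions of colour $1$, and put $d_k=t_{k+1}-t_k$. Consider the event
$$E_k=\{d_k\equiv1,\ d_{k+1}\equiv0\ (\mathrm{mod}\ 4),\ \ d_{k+1}>h(t_{k+1})\}.$$
Since $t_k\ge k$, its conditional probability given $t_1,\dots,t_k$ tends uniformly to $1/16$. By the conditional Borel–Cantelli lemma along even $k$, infinitely many $E_k$ occur a.s. On $E_k$, write $d_k=4i+1$ and $d_{k+1}=4j+4$. Then $i\le t_{k+1}\le\Phi(j)$, so $t_{k+1}$ is a switch. ∎

### 3.3. Skeleton and signs

Let $y=\kappa(x)$ be obtained from $x$ by interchanging $x_s$ and $x_{s+1}$ at every switch whose bracket reads $01$. For $s\in S(x)$, put $\xi_s=1$ if the bracket reads $10$, and $\xi_s=-1$ otherwise.

By Lemma 3.2, $S(y)=S(x)$, and the fibre $\kappa^{-1}(y)$ is parametrized by arbitrary signs $(\xi_s)_{s\in S(y)}$. The map $\kappa$ is finitary and equivariant, so $\nu=\kappa_*\mu$ is nonsingular. The set $D$ is finitary for both $\mu$ and $\nu$.

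Let $\mu'$ be the law of $x$ when $y$ has law $\nu$ and, given $y$, the signs are independent and fair.

**Lemma 3.4.** $\mu\sim\mu'$.

*Proof.* For $a,b\in A$, put $\alpha_s(a,b)=\mu_s(a)\mu_{s+1}(b)$ and $\alpha'_s(a,b)=\alpha_s(b,a)$. The interchange at $s$ maps $\{s\in S,\ \xi_s=1\}$ bijectively onto $\{s\in S,\ \xi_s=-1\}$. It preserves $y$ and all other signs. Its Jacobian with respect to $\mu$ is $(\alpha'_s/\alpha_s)(y_s,y_{s+1})$.

Hence, under $\mu$, the conditional mean of $\xi_s$ given $y$ and all other signs is
$$b_s=\frac{\alpha_s-\alpha_s'}{\alpha_s+\alpha_s'}(y_s,y_{s+1})\in(-1,1).$$
This depends only on $y$, so the signs are conditionally independent given $y$.

The value $b_s^2$ is unchanged if $(y_s,y_{s+1})$ is replaced by $(x_s,x_{s+1})$. Consequently,
$$\mathbb E_\mu\big[\mathbf 1_{\{s\in S\}}b_s^2\big]\le\sum_{a,b}\frac{(\alpha_s-\alpha_s')^2}{\alpha_s+\alpha_s'}\le2\big\|\sqrt{\alpha_s}-\sqrt{\alpha_s'}\big\|_2^2\le8\delta_s^2 .$$
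The last step uses $\|u\otimes v-v\otimes u\|\le2\|u-v\|$ for unit vectors $u,v$.

By (3), $\sum_{s\in S(y)}b_s^2<\infty$ a.s. Kakutani's theorem now shows that, for a.e. $y$, the conditional law of the signs is equivalent to the fair law. ∎

**Lemma 3.5.** *If $\mu$ has no a.c.i.p., then $D$ is large for $\nu$.*

*Proof.* Lemma 3.3 gives (L1). Suppose that $m_1\ll\nu$ is nonzero and invariant, with $m_1(D)<\infty$. By (L1), it is $\sigma$-finite and $m_1(D)>0$.

Lift $m_1$ to a measure $m$ by choosing independent fair signs over each $y$. Then $m$ is invariant, $m\ll\mu'\sim\mu$, and $m(D)=m_1(D)$. For a wandering set $W$,
$$\int_W\sum_{n>0}\mathbf 1_D\circ T^n\,dm=\sum_{n>0}m(T^nW\cap D)\le m(D)<\infty .$$
The integrand is infinite a.e., so $m(W)=0$. Thus $m$ is conservative.

The open set $D$ contains a cylinder of finite positive $m$-measure. Lemma 3.1 now produces an a.c.i.p. for $\mu$, a contradiction. ∎

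*Proof of Theorem A(b).* Apply Proposition 2.4(a) to $\nu$ and $D$. This gives bijections $\theta_y:\mathbb Z\times\mathbb N\to S(y)$. Define
$$\Theta(x)=(y,z),\qquad y=\kappa(x),\qquad z_{n,j}=\xi_{\theta_y(n,j)}(x).$$
This map is finitary and equivariant. Conditioning on $y$ shows that $\Theta_*\mu'=\nu\times\lambda$. By Lemma 3.4, $\Theta_*\mu\sim\nu\times\lambda$.

The inverse of $\Theta$ starts from $y$ and makes the interchange at $s\in S(y)$ exactly when $z_{\theta_y^{-1}(s)}=-1$. This is also finitary. Using (2), we obtain finitary isomorphisms
$$\mu\;\cong\;\nu\times\lambda\;\cong\;\nu\times\lambda\times q^{\mathbb Z}\;\cong\;\mu\times q^{\mathbb Z}.\qquad∎$$

## 4. Proof of Theorem B

In symbolic coordinates, volume follows one Gibbs law in the past and another in the future. Local interchanges need not give nearly fair bits for these laws. Instead, we build a single finitary coin that is exactly fair under both, and we distribute its tosses using stopping times. Codes that serve several i.i.d. sources at once were constructed in [HHPR].

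### 4.1. Distributing nearly fair bits

**Proposition 4.1.** *Let $P$ be a nonsingular probability on $A^{\mathbb Z}$, and let $D\in\mathcal F_0$ be large and finitary. Let $\xi$ be a finitary function that equals $\pm1$ on $D$ and $0$ off $D$. Assume that $\xi\mathbf 1_{\{r=t\}}$ is $\mathcal F_t$-measurable for each $t\ge1$, and that*
$$K_0:=\sum_{n\in\mathbb Z}\mathbb E\beta_n^2<\infty,\qquad\text{where }\ \beta_n=\mathbb E[\xi\circ T^n\mid\mathcal F_n].$$
*Then $\lambda$ is a finitary factor of $P$.*

*Proof.* Take $\theta$ from Proposition 2.4(b), and put $Z_i(x)=\xi(T^{\theta_x(i)}x)$ for $i\in\mathbb Z\times\mathbb N$. The map $Z$ is finitary and equivariant. By (E), it suffices to prove that $Z_*P\ll\lambda$.

Let $F\subset\mathbb Z\times\mathbb N$ have $k$ elements, and let $\Gamma$ be a positive function on $\{\pm1\}^F$. Arrange the distinct stopping times $\theta(i)$, $i\in F$, as $t_1<\dots<t_k$, with corresponding indices $i_1,\dots,i_k$. Each $t_l$ is a stopping time at which the orbit visits $D$, and each bit is determined by the time of the next visit. Hence $i_1,\dots,i_l$ and $Z_{i_1},\dots,Z_{i_{l-1}}$ are $\mathcal F_{t_l}$-measurable. Also
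$$\mathbb E[Z_{i_l}\mid\mathcal F_{t_l}]=\beta_{t_l}.$$

Let $M_l$ be the average of $\Gamma$ over all sign vectors that agree with $Z$ at $i_1,\dots,i_l$. Then $M_0=\int\Gamma\,d\lambda$ and $M_k=\Gamma(Z)$. Moreover $M_l=M_{l-1}(1+u_lZ_{i_l})$, where $u_l\in(-1,1)$ is $\mathcal F_{t_l}$-measurable. By Cauchy–Schwarz,
$$\mathbb E\big[\sqrt{1+u_lZ_{i_l}}\,\big|\,\mathcal F_{t_l}\big]=\frac12\sum_{e=\pm1}(1+e\beta_{t_l})\sqrt{1+eu_l}\le\sqrt{1+\beta_{t_l}^2}.$$
Jensen's inequality gives $\mathbb E\log(M_l/M_{l-1})\le\mathbb E\beta_{t_l}^2$. Since the $t_l$ are distinct, summing yields
$$\mathbb E\log\Gamma(Z)\le\log\int\Gamma\,d\lambda+K_0 .$$

For a nonempty clopen set $E$, take $\Gamma=1+\mathbf 1_E/\lambda(E)$. We obtain
$$P(Z\in E)\,\log\frac1{\lambda(E)}\le\log2+K_0 .$$
This extends to open sets by taking increasing unions. Outer regularity then gives $Z_*P\ll\lambda$. ∎

### 4.2. One coin for two Gibbs measures

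Let $\Sigma$ be an infinite mixing subshift of finite type, and let $\mu^+,\mu^-$ be invariant Gibbs measures for Hölder potentials on $\Sigma$. We use the following standard consequences of the Ruelle–Perron–Frobenius theorem [B, Chapter 1].

The measures $\mu^\pm$ are ergodic and fully supported, and long cylinders have uniformly small measure. The conditional law $P_x^\pm$ of $(x_1,x_2,\dots)$ given $\mathcal F_0$ has a version for which $P^\pm_x(w)$, the probability of an initial word $w$, is continuous in $x$. This probability is zero if $x_0w$ is inadmissible. Otherwise
$$K^{-1}\mu^\pm[w]\le P_x^\pm(w)\le K\mu^\pm[w], \tag{6}$$
with $K$ independent of $x$ and $w$. By continuity, the chain rule for these conditional probabilities holds at every $x$.

Define the **hybrid measure** $P$ by sampling $(x_n)_{n\le0}$ from $\mu^-$ and then the future from $P_x^+$. Moving the junction from $0$ to $1$ multiplies this measure by $P^-_x(x_1)/P_x^+(x_1)>0$, so $P$ is nonsingular. By (6) and the ergodic theorem, $P$-a.e. point visits each cylinder $C$ with forward frequency $\mu^+(C)$ and backward frequency $\mu^-(C)$.

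**Proposition 4.2.** *If $\mu^+\ne\mu^-$, then $\lambda$ is a finitary factor of $P$.*

*Proof.* We construct $D$ and $\xi$ satisfying the hypotheses of Proposition 4.1.

**Trials.** Fix a symbol $a$. Choose a word $v$, with $av$ admissible, so long that
$$s^\pm(x):=P_x^\pm(v)\le\tfrac14\quad\text{for all }x.$$
By (6), there is $c>0$ such that $s^\pm(x)\ge c$ whenever $x_0=a$.

The measures $\mu^\pm$ are distinct and ergodic. Hence there are $L\ge|v|$ and a set $G$ of words of length $L$ such that $\mu^+(G^c)$ and $\mu^-(G)$ are at most $c/(4K)$. Among the words of length $L$ that begin with $v$, let $U^+$ consist of those in $G$, and let $U^-$ consist of the rest. When $x_0=a$, (6) gives
$$P_x^+(U^-)\le s^+(x)/4,\qquad P_x^-(U^+)\le s^-(x)/4. \tag{7}$$

Choose a nonempty cylinder $W\in\mathcal F_0$ contained in $\{x_0=a\}$, with $W\cap T^{-j}W=\varnothing$ for $0<j<L$. A long final segment of a nonperiodic past ending in $a$ will do. Call $n$ a *trial* if $T^nx\in W$. The trial *succeeds* if $x_{n+1}\cdots x_{n+L}\in U^+\cup U^-$. Trials are at least $L$ apart. Let
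$$D=\{x:-L\text{ is a successful trial}\}.$$
This is a nonempty cylinder in $\mathcal F_0$. For $x\in D$, the return time $r(x)$ equals $L$ plus the time of the first successful trial at or after $0$.

**The set $D$ is large.** Its forward visit frequency is $\mu^+(D)>0$, which gives (L1). If $m\ll P$ is invariant and $m(D)<\infty$, then Fatou's lemma shows that $m$ is finite. By Birkhoff's theorem, the forward and backward frequencies of each cylinder agree $m$-a.e. Since $\mu^+\ne\mu^-$, this forces $m=0$.

**The coin.** Fix a threshold $\gamma\in(-\frac18,\frac18)$, to be specified below. For $x\in D$, go through the trials $n\ge0$ in order, keeping two real numbers $d^+,d^-$, both initially $0$. At trial $n$, put $\sigma^\pm=1$ if $d^\pm>\gamma$, and $\sigma^\pm=-1$ otherwise.

* If the next $L$ symbols form a word of $U^+$, stop and output $\xi(x)=\sigma^+$.
* If they form a word of $U^-$, stop and output $\xi(x)=\sigma^-$.
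* Otherwise, update both numbers as follows and go to the next trial:
$$d^\pm\ \leftarrow\ \frac{d^\pm-e^\pm}{1-s^\pm(T^nx)},\qquad e^\pm=\sigma^+P^\pm_{T^nx}(U^+)+\sigma^-P^\pm_{T^nx}(U^-). \tag{8}$$

The number $d^\pm$ is the conditional mean that the output must still have in order to be fair under $\mu^\pm$. By (6) and the ergodic theorem, the procedure stops a.s. under $P$ and under every $P_x^\pm$. Its output is determined by the coordinates up to time $r(x)$. Set $\xi=0$ off $D$.

**The numbers $d^\pm$ stay in $[-\frac12,\frac12]$.** Fix one superscript and drop it from the notation. By (7), $\sigma e\in[s/2,s]$. If $|d|\le\frac12$, then $\sigma d\in[-\frac18,\frac12]$. Since $s\le\frac14$, the updated value $d'$ satisfies
$$-\frac12\le\frac{-1/8-s}{1-s}\le\sigma d'\le\frac{1/2-s/2}{1-s}=\frac12 .$$

**The coin is fair under both laws.** Fix a past in $D$ and sample the future from $P_x^+$. Let $N_k$ be the value of $d^+$ just before the $k$-th trial if the procedure is still running, and the output otherwise. Given the coordinates up to that trial, if the procedure is still running, (8) shows that $N_{k+1}$ has mean
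$$e^++(1-s^+)\frac{d^+-e^+}{1-s^+}=d^+.$$
So $(N_k)$ is a bounded martingale. It starts at $0$ and is eventually equal to $\xi$. The same argument applies to $d^-$ under $P_x^-$. Hence, for every past,
$$\int\xi\,dP_x^+=\int\xi\,dP_x^-=0. \tag{9}$$

**The coin is finitary.** For a fixed finite list of trial times and signs, (8) defines continuous functions of $x$ that do not involve $\gamma$. There are countably many such functions. Choose $\gamma$ so that each of them takes the value $\gamma$ with $P$-probability zero. Then, for a.e. $x\in D$, the procedure stops after finitely many strict comparisons. So $\xi$ is constant near $x$.

**The biases are square summable.** For $n\ge0$, (9) gives $\beta_n=0$. For $n<0$, let $\Lambda_n\in\mathcal F_0$ be the event that $n$ is the last visit to $D$ at or before time $0$. The function $\mathbf 1_{\Lambda_n^c}\,\xi\circ T^n$ is $\mathcal F_0$-measurable, and $P=\mu^-$ on $\mathcal F_0$. Under $\mu^-$, (9) says that $\xi\circ T^n$ has conditional mean zero given $\mathcal F_n$. Comparing the two conditional means gives
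$$|\beta_n|\le2P(\Lambda_n\mid\mathcal F_n).$$
The events $\Lambda_n$ are disjoint and $|\beta_n|\le1$. Therefore $\sum_n\mathbb E\beta_n^2\le2$, and Proposition 4.1 applies. ∎

### 4.3. From the hybrid measure to volume

We use the following classical facts about a transitive $C^2$ Anosov diffeomorphism of a closed connected manifold.

1. **Coding** [B, Chapter 3]. A Markov partition of small diameter gives a mixing subshift of finite type $\Sigma$ and a continuous surjection $\pi$ onto the manifold, with $\pi T=f\pi$. This map has a continuous inverse over the points whose orbits avoid the boundaries of the rectangles. These points have full volume [KS3, Lemma 4.6]. Indeed, the boundary is the union of a forward invariant and a backward invariant closed nowhere dense set, while almost every forward and backward orbit is dense. Let $\mu$ be normalized volume transported to $\Sigma$.

2. **Volume lemma** [BR; B, Chapter 4]. The lifts of $-\log|\det Df|_{E^u}|$ and $-\log|\det Df^{-1}|_{E^s}|$ are Hölder and have pressure zero. Let $\mu^+$ and $\mu^-$ be their Gibbs measures. The volume lemma and the Gibbs property give a constant $C$ such that
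$$\mu[x_0\cdots x_n]\le C\mu^+[x_0\cdots x_n],\qquad\mu[x_{-n}\cdots x_0]\le C\mu^-[x_{-n}\cdots x_0].$$

3. **Absolute continuity of the foliations** [BS, Section 6.2]. In the local product coordinates of a rectangle, volume is equivalent to the product of the unstable and stable leaf volumes. Up to null sets, the future itinerary depends only on the unstable coordinate, and the past itinerary only on the stable coordinate.

*Proof of Theorem B.* By fact 3, on each set $\{x_0=a\}$ the measure $\mu$ is equivalent to the product of its past and future marginals. By fact 2, these marginals are absolutely continuous with respect to the past marginal of $\mu^-$ and the future marginal of $\mu^+$. With (6), this gives $\mu\ll P$, where $P$ is the hybrid measure.

If $\mu^+=\mu^-$, then $P=\mu^+$, and (E) gives $\mu\sim\mu^+$. So $f$ has an a.c.i.p., contrary to assumption. Hence $\mu^+\ne\mu^-$, and Proposition 4.2 gives a finitary factor map $Z$ from $P$ onto $\lambda$.

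Since $\mu\ll P$, the map $Z\circ\pi^{-1}$ is finitary and equivariant with respect to volume. It sends volume to a nonsingular measure that is absolutely continuous with respect to $\lambda$, hence equivalent to $\lambda$ by (E). By (2), every i.i.d. shift is a finitary factor. ∎

## 5. The entropy upper bound, corrected

The proof of [KS3, Lemma 4.2] starts with countably many disjoint cylinders on which the zeroth output symbol is determined. Their union $O$ has full $\mu$-measure. Given a second measure $\nu$, the proof retains finitely many of the cylinders, so that the union $C_\emptyset$ of the discarded ones has small $\nu$-measure.

The lemma also asserts that $C_\emptyset$ is the complement of the retained cylinders, and the proof of [KS3, Theorem 4.1] needs this. But that complement also contains $A^{\mathbb Z}\setminus O$. This set is $\mu$-null and need not be $\nu$-null. In the Bernoulli application, $\nu=p^{\mathbb Z}$, which is singular to $\mu$ when there is no a.c.i.p.

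Keeping track of the missing set, their entropy argument gives the following.

**Proposition 5.1.** *Let $A$ and $B$ be finite. Let $\mu$ be a nonsingular Bernoulli shift on $A^{\mathbb Z}$ with limiting marginal $p$, and let $\phi$ be a finitary factor map onto $q^{\mathbb Z}$ on $B^{\mathbb Z}$. Let $O_k$ be the union of the cylinders over $[-k,k]$ on which $\phi(x)_0$ is $\mu$-a.e. constant, and let $O=\bigcup_kO_k$. Then*
$$H(q)\le H(p)+\big(1-p^{\mathbb Z}(O)\big)\log|B| .$$
*In particular, $H(q)\le H(p)$ if the coding radii at the positions $n\ge0$ form a tight family under $\mu$.*

*Proof.* Let $Z=\phi(x)$. The chain rule for entropy gives
$$H(Z_1,\dots,Z_n)\le\sum_{t=1-k}^{n+k}H(\mu_t)+\log|B|\sum_{t=1}^n\mu(T^tx\notin O_k).$$
Since $O_k$ is clopen, $\mu(T^tx\notin O_k)\to1-p^{\mathbb Z}(O_k)$ as $t\to\infty$.

The density of the law of $(Z_1,\dots,Z_n)$ with respect to $q^{\otimes n}$, evaluated at $Z$, converges a.s. to a finite positive limit. By the law of large numbers, the information of $(Z_1,\dots,Z_n)$ divided by $n$ therefore tends a.s. to $H(q)$. Fatou's lemma gives $\liminf_nH(Z_1,\dots,Z_n)/n\ge H(q)$. Divide the displayed inequality by $n$, let $n\to\infty$, and then let $k\to\infty$.

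Tightness says that $\sup_{t\ge0}\mu(T^tx\notin O_k)\to0$ as $k\to\infty$. This implies $p^{\mathbb Z}(O)=1$. ∎

So a finitary factor onto a finite alphabet with entropy above $H(p)$ has a coding radius that is a.s. finite at each position, but these radii cannot be tight over all positions.
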